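# Bounding the power of propagating scattered context grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greibach and Hopcroft showed in 1969 that propagating scattered context languages are context-sensitive, and the converse has remained open. We locate these languages between two close time bounds for nondeterministic linear-space machines. Every language accepted in time $2^{O(n/\log\cdots\log n)}$ has a propagating scattered context grammar, so some of these grammars generate PSPACE-complete languages. On the other hand, every such grammar derives each of its words of length $n$ in $2^{o(n)}$ steps. Hence the converse fails unless every context-sensitive language is accepted in linear space and subexponential time, and a hypothesis of nearly this strength is necessary.

## 1 Introduction

*Rewriting without adjacency.* A rule of a scattered context grammar rewrites several nonterminals at once. They must occur in a prescribed order, but they may be arbitrarily far apart. The grammar is *propagating* if no rule erases. Greibach and Hopcroft [5] introduced the resulting family PSC. They proved that it lies between nondeterministic linear time and the family CS of context-sensitive languages. Whether PSC = CS is a long-standing problem of formal language theory [8, 10]. The obstacle is that a rule cannot ask for the *next* symbol. A simulated tape head may skip cells, and the skipped cells may rejoin the computation later.

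*Earlier work.* Equality with CS is known for several strengthened models. These include grammars whose rules may erase a nonterminal as long as the total length does not decrease [4], grammars restricted to leftmost derivations (see [9]), and systems of two cooperating grammars [10]. For the original model, the inclusion of linear time gives NP-complete languages. We know of no earlier PSPACE-hardness result for a fixed grammar, and of no bound on shortest derivations better than the trivial $2^{O(n)}$. The same kind of rewriting appears in verification, in Petri nets with ordered data [7] and in population protocols over ordered agents [1].

*Our contributions.* Let $\mathrm{LBA}(t)$ be the class of languages accepted nondeterministically in linear space and time $t$. Then $\mathrm{CS}=\mathrm{LBA}(2^{O(n)})$. We prove that, for every $r\ge1$,
$$\mathrm{LBA}\big(2^{O(n/\log^{(r)}n)}\big)\ \subseteq\ \mathrm{PSC}\ \subseteq\ \mathrm{LBA}\big(2^{o(n)}\big),$$
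where $\log^{(r)}$ is the $r$-fold iterated logarithm. Both inclusions are unconditional. The first settles the complexity of membership for a fixed grammar.

The second gives PSC ≠ CS under the following hypothesis:

> **(H)** Some context-sensitive language is not in $\mathrm{LBA}(2^{o(n)})$.

We do not prove (H), so the separation is conditional. By the first inclusion, any proof of PSC ≠ CS would establish a time lower bound almost as strong as (H).

| | From [5] | This paper |
|---|---|---|
| PSC contains LBA($t$) for | $t=O(n)$ | $t=2^{O(n/\log^{(r)}n)}$ |
| PSC is contained in LBA($t$) for | $t=2^{O(n)}$ | $t=2^{o(n)}$ |
| Hardest languages of PSC | NP-hard | PSPACE-complete |

The first inclusion uses a resource that only an error-free execution can exhaust. This principle is familiar from lower bounds for Petri net reachability [2]. The second combines Higman's lemma [6] with the fact that an agent can replace another agent in the same state, a relative of the copycat arguments of parameterized verification [3].

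## 2 Modeling scattered rewriting with ordered agents

Logarithms are in base 2, languages do not contain the empty word, and *subword* means scattered subword. A machine accepts in time $t$ if each accepted word of length $n$ has an accepting computation of at most $t(n)$ steps.

### 2.1 Grammars

**Definition 1.** A *propagating scattered context grammar* has terminals, nonterminals, a start symbol and finitely many rules $(A_1,\dots,A_k)\to(w_1,\dots,w_k)$, where the $A_i$ are nonterminals and the $w_i$ are nonempty words. Such a rule rewrites $x_0A_1x_1\cdots A_kx_k$ into $x_0w_1x_1\cdots w_kx_k$.

**Proposition 1 ([5]).** PSC contains the languages accepted by nondeterministic multitape machines in linear time. It is closed under union. It is also closed under linear erasing: if $L\in\mathrm{PSC}$, $h$ is a morphism and $|w|\le c|h(w)|$ for all $w\in L$, then $h(L)\in\mathrm{PSC}$.

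### 2.2 Protocols

**Definition 2.** A *protocol* has a finite set $Q$ of states and finitely many rules $(p_1,\dots,p_k)\to(q_1,\dots,q_k)$ over $Q$, applied as above. A *configuration* is a word over $Q$, and its positions are called *agents*. We write $u\to^*v$ if there is a run from $u$ to $v$.

**Example 1.** A distinguished leftmost agent, the *leader*, can hold a finite control. A *pointer* is a mark on a separate track of the states. A rule can move a pointer to some agent on its right, and can require an agent to lie between two marks. It cannot require the pointer to move by exactly one position.

**Lemma 1.** Let $K\subseteq Q^+$ be recognizable in linear time and let $Q_f\subseteq Q$. Let $K'$ be the set of words of $Q_f^+$ reachable from $K$. If $h$ is a morphism with $|v|\le c|h(v)|$ on $K'$, then $h(K')\in\mathrm{PSC}$.

*Proof.* In a grammar for $K$, replace every terminal $q$ by a new nonterminal $\hat q$. Add the rules of the protocol on these nonterminals, and the rules $(\hat q)\to(q)$ for $q\in Q_f$. In any derivation, the original rules can be moved to the beginning and the rules $(\hat q)\to(q)$ to the end. The new grammar therefore generates $K'$, and Proposition 1 applies. ∎

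## 3 Simulating linear bounded automata

### 3.1 Counters

We consider configurations of the form $\lambda\,Z\,G_k\cdots G_1\,\tau$. Here $\lambda$ is the leader, $Z$ is an auxiliary zone and $\tau$ is a tape. Each *group* $G_j=[\,\gamma_j\,]$ consists of two brackets around a word $\gamma_j$.

Every agent of a group has a *fresh* state, which it remembers, and some *spent* states. A bracket is either fresh, active or spent. A group is *full* if all its agents are fresh, and *empty* if all are spent. If every group is full or empty, the *value* of the configuration is the sum of $2^{j-1}$ over the full groups $G_j$.

A *counter* is a protocol whose runs on these configurations consist of *phases* with the following properties. Pointer marks are disregarded.

- **(C1)** To start a phase, the idle leader activates a fresh $[$ and a fresh $]$ somewhere to its right. To end it, the leader makes both spent and becomes idle.
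- **(C2)** In between, the groups and the tape change in only two ways.
  - Agents between the active brackets, other than brackets, may be rewritten.
  - Agents to the right of the active $]$ may be *visited*, from left to right and at most once each. A visit to a group agent requires it to be spent and makes it fresh. The visits to the tape form an accepting run of a fixed nondeterministic letter-to-letter transducer $\mathcal T$, whose state is kept by the leader.

The active brackets need not belong to the same group, and agents may be skipped. We call the configuration *exact* if the following also holds.

- **(C3)** A phase that activates both brackets of a full group and leaves this group empty visits every agent to the right of the group. Conversely, for a full group, any permitted sequence of visits to all these agents is performed by such a phase.

**Lemma 2.** Start from an exact configuration of value $D$ with an idle leader. Every run that ends with an idle leader and empty groups has exactly $D$ phases, each applying $\mathcal T$ to the whole tape. Conversely, any $D$ successive applications of $\mathcal T$ are realized by such a run.

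*Proof.* We prove the first claim by induction on $j$, for sequences of phases that activate only brackets of $G_j,\dots,G_1$ and take these groups from value $D$ to value $0$. For $j=0$ there is no phase.

Let $j>0$. No agent of $G_j$ lies to the right of an active $]$, so none is ever visited. If $G_j$ is initially empty, its brackets are never activated and the induction hypothesis applies.

Otherwise each bracket of $G_j$ is activated exactly once. Its $]$ can only be paired with its $[$, so both are activated in the same phase. No other phase changes $G_j$, so this phase takes it from full to empty. By (C3), the phase visits everything to the right of $G_j$. Thus $G_{j-1},\dots,G_1$ are empty just before it and full just after it. By induction the number of phases is
$$(D-2^{j-1})+1+(2^{j-1}-1)=D,$$
and each of them visits the whole tape.

For the converse, always activate the rightmost full group. ∎

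### 3.2 Small clocks

A *clock* is a protocol with distinguished rules, called *ticks*, and a set of final states. A run is *complete* if it ends with all agents in final states. A word *counts* $D$ if it has a complete run and all its complete runs have exactly $D$ ticks.

**Lemma 3.** There is a clock in which every $D\ge2$ is counted by a word of length $O(\log^2D)$, computable in time polynomial in $\log D$.

*Proof.* Suppose that a clock $\mathcal C$ has a word $\gamma(D)$ counting $D$ for every $D\ge0$. We build a counter $\mathcal C'$ without auxiliary zone or tape. Put
$$n_0=0,\qquad \gamma_j=\gamma(n_{j-1}),\qquad n_j=n_{j-1}+|\gamma_j|+2 .$$
There are exactly $n_{j-1}$ agents to the right of $G_j$. The fresh states inside $G_j$ are the letters of $\gamma_j$, and the spent states are the final states of $\mathcal C$.

During a phase, rules of $\mathcal C$ are applied between the active brackets. A pointer starts on the active $]$. Each tick of $\mathcal C$ also moves this pointer to the right and visits the agent reached. Emptying $G_j$ in one phase takes exactly $n_{j-1}$ ticks, so (C3) holds.

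Let the ticks of $\mathcal C'$ be the rules that end a phase. Let its final states be the idle and spent states. By Lemma 2, every $D<2^k$ is counted in $\mathcal C'$ by a word of length $n_k+1$.

Start with the clock that has states $0,\dots,4$, ticks $(i)\to(i-1)$ and final state $0$. It counts $D$ with $\lceil D/4\rceil$ agents. One application of the construction gives $n_k=O((5/4)^k)$, hence words of length $O(\sqrt{D+1})$. A second application gives $n_j\le n_{j-1}+O(\sqrt{n_{j-1}+1})$, hence $n_k=O(k^2)$. These words can be computed in time polynomial in $k$. ∎

### 3.3 The simulation

To make the groups smaller still, we let them share a chain of clocks.

**Theorem 1.** For every $r\ge1$, $\mathrm{LBA}(2^{O(n/\log^{(r)}n)})\subseteq\mathrm{PSC}$.

*Proof.* At a polynomial cost in time, we may assume that the machine has one tape and stays within the $n$ input cells. The transducer $\mathcal T$ has three options: it performs one step of the machine, it copies the tape, or it checks that the machine has accepted and marks all tape agents.

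Let $t=r+1$. For a long input of length $n$, the *main zone* $Z_{t+1}=G_k\cdots G_1\tau$ will have length $2n$. The auxiliary zone is $Z_1\cdots Z_t$, where $Z_i$ is the word of Lemma 3 that counts $|Z_{i+1}|$. Each zone has its own copy of the states, and its agents remember their initial states. We have $|Z_1|=O((\log^{(t)}n)^2)$.

Each $\gamma_j$ consists of $s=2^t|Z_1|$ *tokens*, each either fresh or spent. There are $k=\lfloor n/(s+2)\rfloor$ groups, all initially full. The tape holds the initial configuration of the machine, padded with blanks.

A *sweep* of $Z_i$ places a pointer on the leader and moves it some number of times, each time to an agent of $Z_i$ further right. It performs a prescribed action on each agent reached, and then removes the pointer. Sweeps are implemented recursively. In a sweep of $Z_1$, each move spends one fresh token between the active brackets. A sweep of $Z_{i+1}$ has three parts:

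1. a sweep of $Z_i$ that resets each agent reached to its initial state;
2. a run of the clock on $Z_i$, in which each tick makes one move in $Z_{i+1}$;
3. a sweep of $Z_i$ that requires each agent reached to be in a final state.

The recursion has constant depth, so the leader can control it. A phase consists of one sweep of the main zone. It visits the agents reached to the right of the active $]$ and does nothing to the others.

We check (C3). A phase contains $2^t$ sweeps of $Z_1$, each spending at most $|Z_1|$ tokens. If it spends $s$ tokens, none of these sweeps skips an agent. If no sweep of $Z_i$ skips, then each run in part 2 is a complete run from the initial word of $Z_i$. It has $|Z_{i+1}|$ ticks, so no sweep of $Z_{i+1}$ skips. By induction the whole main zone is swept. Conversely, sweeps without skips can always be performed and spend exactly $s$ tokens.

Let $Q_f$ consist of the idle leader state, all auxiliary states, the spent states and the marked tape states. Since $s=o(\log^{(r)}n)$, the number $2^k-1$ exceeds the running time for large $n$. By Lemma 2, a word of $Q_f^+$ is then reachable exactly when the input is accepted.

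The initial configurations have length $O(n)$. They are recognizable in linear time: extract the input, compute the auxiliary zone in polylogarithmic time, write the $k$ identical groups, and compare. Let the first $n$ tape agents remember their input letters, and let $h$ keep these letters and erase everything else. We conclude by Lemma 1, adding the finitely many short words by union. ∎

**Corollary 1.** PSC contains $\mathrm{NSPACE}(n/\log^{(r)}n)$ for every $r$, and it contains a PSPACE-complete language.

*Proof.* A shortest accepting computation repeats no configuration, which gives the first claim. For the second, pad a PSPACE-complete language until it lies in space $\sqrt n$. ∎

## 4 The structure of a long run

We now turn to the upper bound. Fix a protocol with $|Q|\ge2$ and a real $\varepsilon>0$. We will show that, for large $n$, no shortest run on $n$ agents has $2^{\varepsilon n}$ steps or more. To do so we find two distant configurations of such a run and connect them in $O(n)$ steps. We use the constants
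$$\kappa=2|Q|,\qquad a=\frac{\varepsilon}{8|Q|^2},\qquad C=\Big\lceil\frac{8+4\log|Q|}{a}\Big\rceil,\qquad g=\kappa(2C+2).$$

### 4.1 Formal tools

*Replaying a run.* Call the agents of a given run its *roles*. The run can be replayed inside another word by assigning the roles to agents. The assignment must be strictly increasing, and each role must be held by an agent in the current state of that role. Between two steps, it may be replaced by any other assignment with these properties. Agents without a role keep their states.

In particular, suppose that a role makes an *excursion* from $q$ to $q'$ and back to $q$. An agent in state $q$ can play the first half and an agent in state $q'$ the second half, provided that both lie between the holders of the neighbouring roles. The two agents thereby *swap* their states.

Let $E$ be a set of unordered pairs of distinct states, viewed as a graph on $Q$. Two words are *$E$-equivalent* if they are permutations of each other and, at each position, their letters are equal or connected in $E$. An *$E$-swap* exchanges the letters at two positions, provided that these letters form a pair of $E$.

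**Lemma 4.** Suppose that two $E$-equivalent words differ in $d$ positions and contain every letter occurring in $E$. Then at most $\kappa d$ $E$-swaps transform one into the other.

*Proof.* A wrong position can be corrected by exchanging its letter with that of another wrong position. So $d$ exchanges of connected letters suffice. Consider an exchange between the ends of a simple path $q_0,\dots,q_l$ with $l\ge2$. Swap $q_0$ with an occurrence of $q_1$, exchange the moved $q_1$ with $q_l$ recursively, and swap this $q_1$ with the moved $q_0$. This takes $2l-1\le\kappa$ swaps. ∎

We use Higman's lemma [6]: finite sequences over a well-quasi-order are well-quasi-ordered by embedding.

**Lemma 5.** There is a nondecreasing function $\chi$ with the following property. If $u\to^*v$ and the two words differ in at most $d$ positions, then $u|_P\to^*v|_P$ for some set $P$ of at most $\chi(d)$ positions that contains all the differences.

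*Proof.* View $(u,v)$ as a word over $Q\times Q$. For each $d'\le d$, the pairs with $u\to^*v$ and exactly $d'$ differences have finitely many minimal elements in the subword order. ∎

An agent is *changed* by a run if its first and last states differ.

**Definition 3.** A *gadget* for $(q,q')$ is a run with a distinguished agent, the *shuttle*, and a partition of the agents into intervals, the *packets*, such that:

- in each packet, the first and last words are permutations of each other;
- no agent in the packet of the shuttle is changed;
- the shuttle starts in $q$ and makes $N\ge\max(1,gd)$ successive excursions to $q'$, where $d$ is the number of changed agents.

The *signature* of a gadget is its sequence of packets. Each packet is written as a word over $Q\times Q$, giving first and last states, with a special letter for the shuttle. One signature is *below* another if its packets are subwords of distinct packets of the other, in order.

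By two applications of Higman's lemma, there are finitely many minimal signatures of gadgets for each $(q,q')$. Fix one gadget for each, and call these gadgets *basic*. Let $f\ge1$ bound their numbers of agents, steps and excursions, and put $J=f|Q|^2+1$.

### 4.2 Cutting configurations into cells

Choose $0<\delta\le1/2$ with $|Q|^{2\delta}\le2^{\varepsilon/4}$. Put $B=\lceil2f(J+1)/\delta\rceil$ and $\rho=\lceil4B|Q|/\delta\rceil$. Choose an integer $\ell_1$ such that, for all $y\ge\ell_1$,
$$2^y\ge(2\kappa+2gC)y\qquad\text{and}\qquad 2(y+1)^{|Q|}\le2^{\varepsilon y/8}.\tag{1}$$
For $1\le i\le\rho$, put $m_i=B\ell_i$ and $\ell_{i+1}=\Lambda(m_i)m_i$. The integer-valued function $\Lambda$ is specified in Section 5.3. It depends only on the protocol and on $\varepsilon$.

At *scale* $i$, we cut the positions into consecutive *segments* of length $\ell_{i+1}$. Each segment is cut into *cells* of length $m_i$, and each cell into $B$ *pieces* of length $\ell_i$. The first $f(J+1)$ pieces of a cell and its last $f(J+1)$ pieces are its two *margins*. The rest is its *core*.

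From now on, $c_0\to c_1\to\cdots$ is a shortest run between its endpoints, on $n$ agents, with at least $2^{\varepsilon n}$ steps, and $n$ is large. The indices of its configurations are called *times*.

**Lemma 6.** There are a scale, with cell length $m$, a set of *live* cells and a set $H_0$ of at least $2^{\varepsilon n/2}$ times with the following properties.

1. Every agent outside the live cores has the same state at all times of $H_0$.
2. The contents of a live core at the times of $H_0$ are permutations of each other.
3. A segment that has a live cell has at least $\Lambda(m)/2$ of them. Its set of letters is the same at all times of $H_0$, and each margin piece of its live cells contains all these letters.

*Proof.* Consider one configuration and ignore its last $n\bmod\ell_{\rho+1}$ positions. Call a piece *poor* if it misses a letter of its segment. The segments of one scale are the pieces of the next. Hence each position lies in a poor piece for at most $|Q|$ scales, and at some scale the poor pieces cover at most $|Q|n/\rho$ positions.

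Discard the cells that contain a poor piece. Then discard the segments that have lost more than half of their cells. This removes at most $2B|Q|n/\rho\le\delta n/2$ positions. The remaining cells are live. Counting the margins and the ignored positions, at most $2\delta n$ agents lie outside the live cores.

For each time, record the scale, the live cells, the states outside the live cores, and the letter counts of each live core. By (1), there are at most $\rho\,2^{\varepsilon n/8}|Q|^{2\delta n}\le2^{\varepsilon n/2}$ records. Let $H_0$ be a largest set of times with the same record. ∎

For a live cell $x$, let $A_x$ be the set of letters of its segment. We call a quantity *bounded* if it is at most a function of $m$, $\varepsilon$ and the protocol, independent of $n$ and $\Lambda$.

### 4.3 Choosing recurrent times

Let $H'\subseteq H_0$ be nonempty and let $x$ be a live cell. Let $\Gamma_x(H')$ be the set of contents of its core at the times of $H'$. Let $E_x(H')$ be the set of pairs of distinct states that are both taken, at times of $H'$, by a single agent of this core. With $b=\varepsilon/(8|Q|^m)$, define
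$$\mathrm{wt}(H')=\sum_x\big(am|E_x(H')|+b|\Gamma_x(H')|\big)\le\varepsilon n/4 .$$
Choose a nonempty $H\subseteq H_0$ that maximizes $\log|H|-\mathrm{wt}(H)$. Comparison with $H_0$ gives $|H|\ge2^{\varepsilon n/4}$. We write
$$E_x=E_x(H),\qquad\Gamma_x=\Gamma_x(H),\qquad u=c_{\min H},\qquad v=c_{\max H}.$$
Our goal is a run of length $O(n)$ from $u$ to $v$. Note that Lemma 4 applies to any two words of $\Gamma_x$, with $E=E_x$.

A *loop* of $x$ for $\pi\in E_x$ is a triple of times $s<s'<s''$ in $H$ such that the core has the same content at $s$ and $s''$, and one of its agents takes the two states of $\pi$ at $s$ and $s'$. This agent is the *pivot* of the loop. It makes an excursion.

A *period* of $x$ is a set of times that contains a loop for every $\pi\in E_x$. Periods are *successive* if each lies entirely before the next. If $E_x=\emptyset$, we regard $x$ as having arbitrarily many successive periods in any set.

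**Lemma 7.** Let $H'\subseteq H$ be nonempty, let $R=|H|/|H'|$, and put $\mu=|Q|^m+1$.

1. At most $(\log R)/b$ live cells have $\Gamma_x(H')\ne\Gamma_x$.
2. For $N\ge1$, at most $2\log(4\mu NR)/(am)$ live cells lack $N$ successive periods in $H'$.

*Proof.* The choice of $H$ gives $\mathrm{wt}(H)-\mathrm{wt}(H')\le\log R$. This proves Point 1. It also shows that at most $(\log R)/(am)$ cells have $E_x(H')\ne E_x$.

Applied to a singleton, this last bound says that at most $(\log|H|)/(am)$ cells have $E_x\ne\emptyset$. This proves Point 2 when $|H'|<2\mu N$.

Otherwise, cut $H'$ into $2\mu N$ consecutive parts of size at least $|H'|/(4\mu N)$. Each part $P$ has $E_x(P)\ne E_x$ for at most $\log(4\mu NR)/(am)$ cells. So, apart from at most twice that many cells, every $x$ has $E_x(P)=E_x$ for at least $\mu N$ parts.

Any $\mu$ such parts form a period. Indeed, given $\pi\in E_x$, each of them contains times $s<s'$ at which some core agent takes the two states of $\pi$. Two of the parts have the same core content at their times $s$, and this gives a loop. ∎

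The next lemma says that a core with enough periods can be replaced by agents that end as they began.

**Lemma 8.** Let $s\le t$ be in $H$ and let $N\ge0$. Suppose that $x$ has $2\kappa m+2N$ successive periods in $H\cap[s,t]$. Then there is a word over $A_x$, called a *stand-in*, whose agents can play the roles of the core of $x$ from time $s$ to time $t$ and all end unchanged. Given $\pi\in E_x$, one of its agents can moreover make $N$ excursions from its initial state, which is in $\pi$, to the other state of $\pi$.

*Proof.* If $E_x=\emptyset$, take the core itself. Otherwise the stand-in is $X\,Y\,Y'\,X'$, where $Y$ and $Y'$ are the contents of the core at times $s$ and $t$. Let $t'$ be the last time of period number $\kappa m$. Except during selected loops, $Y$ plays the core before $t'$ and $Y'$ plays it after $t'$.

During a selected loop, the roles to the left of the pivot are played by a separate factor of $X$, and those to its right by a separate factor of $X'$. These factors start in the required states. They end unchanged because the content of the core recurs. For the same reason, the interrupted copy can resume after the loop. The pivot may be played anywhere between $X$ and $X'$, so the loop can perform one swap there.

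Use loops in the first $\kappa m$ periods to turn $Y'$ into the content at time $t'$. Use loops in the next $\kappa m$ periods to turn $Y$ back into the content at time $s$. Lemma 4 shows that this is enough.

Finally, among $2N$ further loops for $\pi$, at least $N$ have pivots that start in the same state $q$. Add an agent in state $q$ just before $X'$ and let it play these pivots. ∎

## 5 Shortening a long run

We reach $v$ from $u$ through an intermediate configuration. Let $F$ be a set of live cells, to be chosen later. A *stretch* is a maximal sequence of live cells of one segment that are consecutive among the live cells and are not in $F$. In each stretch we will choose a *gap*, at the right end of one of its cells. Each cell of the stretch then has one margin that *faces* the gap.

**Definition 4.** A configuration is *ready* if it agrees with $u$ except in the live cells $x\notin F$, where:

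- the core may be any word of $\Gamma_x$;
- the margin facing the gap may be any word $E_x$-equivalent to that margin in $u$;
- the other margin is as in $u$.

### 5.1 Finishing with extra agents

**Lemma 9.** There is a set $F_0$ of live cells, of bounded size, with the following property. For every $F\supseteq F_0$, every choice of gaps and every ready $w$, one can insert at each gap a word over the letters of its segment so that $w^+\to^*v^+$. Here $w^+$ and $v^+$ are obtained from $w$ and $v$ by the same insertions.

*Proof.* We replay the run from $u$ to $v$. The roles of a stretch are first played by inserted agents. The actual cells then take them over one after another, and help to repair the cells that follow.

*Choice of $F_0$.* Write $H=\{h_0<\dots<h_M\}$. For an interval $I\subseteq[0,1]$, let $H(I)=\{h_{\lfloor yM\rfloor}:y\in I\}$. This set has at least $|I||H|/2$ elements. Put $\nu=2^{|Q|^2}$ and $\tau_k=1/(8\nu k^2)$.

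An interval of length $\tau_k$, with halves $I_1$ and $I_2$, is *$k$-good* for $x$ if $\Gamma_x(H(I_1))=\Gamma_x$ and $x$ has $2\kappa mk$ successive periods in $H(I_2)$. By Lemma 7, such an interval fails to be $k$-good for at most $\beta(k)=\beta_0\log(2k)$ cells, where $\beta_0$ is bounded.

Let $p_k(x)$ be the measure of the set of $y\in[0,1-\tau_k]$ for which $[y,y+\tau_k]$ is not $k$-good for $x$. Integration gives $\sum_xp_k(x)\le\beta(k)$. Choose a bounded integer $K\ge1$ such that
$$\sum_{i\ge1}\frac{8\beta(2^iK)}{2^iK}\le\frac1{4\nu}.$$
Let $F_0$ contain the cells with $p_K(x)>1/(16\nu K)$ and the cells that lack $2\kappa m$ successive periods in $H([0,1/2])$. Its size is bounded.

*A schedule.* Consider a *wing*, that is, the interval of positions from the beginning of a stretch to its gap. The part of the stretch beyond the gap is treated symmetrically.

For each nonempty $E$, list the cells of the wing with $E_x=E$ from left to right. Divide the list into *batches* of sizes $K,K,2K,4K,\dots$, numbered from $0$, the last one possibly incomplete. A cell of batch $i$ has *index* $k=2^iK$ and receives a time *slot* of length $\tau_k$. There are at most $\nu$ lists, so the slots have total length at most $1/4$.

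Place the slots consecutively, in the order of the cells in the wing, starting at a uniformly random point of $[1/2,3/4]$. Call a cell of index $k$ *lucky* if its slot is $k$-good for it. It is unlucky with probability at most $4p_k(x)$.

In one list, batch 0 contains an unlucky cell with probability at most $1/(4\nu)$, because its cells are not in $F_0$. A complete batch $i\ge1$ has $k/2$ cells. By Markov's inequality, they are all unlucky with probability at most $8\beta(k)/k$. Summed over all batches and lists, these probabilities are at most $1/2$.

We can therefore fix the slots so that every cell of a batch 0 is lucky and every complete batch has a lucky cell. Choose one lucky cell in each complete batch and call it the *server* of that batch.

Define the *takeover time* $t_x$ as follows. If $x$ is in a batch 0, it is a time in the first half of its slot at which the core has the same content as in $w$. Otherwise it is the first time of its slot.

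*The replay.* At the gap we insert a word $X$, followed by a copy of the wing as it is in $u$. In this copy, each core with $E_x\ne\emptyset$ is replaced by a stand-in from time $\min H$ to time $t_x$. The stand-in exists by Lemma 8, since $x\notin F_0$.

Initially the copy plays all roles of the wing. At time $t_x$, the actual agents take over all remaining roles up to the end of the core of $x$. Roles still in the copy at time $\max H$ are taken over then. The copy ends unchanged: this holds for the stand-ins by Lemma 8, and every other role has a constant state on $H$.

It remains to put the actual agents in the right states before they take over. During the second half of its slot, a lucky cell $x$ can use a loop to perform any $E_x$-swap among the actual agents of the wing to the right of its core. The roles are assigned as follows:

- roles to the left of the pivot stay in place;
- the pivot is played by the two agents to be swapped;
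- the remaining roles of the core are played by a separate factor of $X$;
- later roles of the wing are still in the copy.

This assignment is increasing. At the end of the loop, the factor of $X$ is unchanged and the actual core resumes.

Each cell of a batch 0 uses these swaps to restore its own right margin. Each server uses them on every cell $z$ of the next batch of its list: it restores the right margin of $z$ and gives its core the content required at time $t_z$. By Lemma 4, one cell needs at most $\kappa m$ swaps. A server of index $k$ serves at most $k$ cells besides itself, so its $2\kappa mk$ periods suffice. Every repair precedes the corresponding takeover.

Different wings concern disjoint intervals of roles and of agents, so they can be treated simultaneously. All other roles are played in place, starting from their states in $u$. The replay ends in $v^+$. ∎

### 5.2 Reaching a ready configuration quickly

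Given $F$, we partition the live cells into *stages* $S_0=F,S_1,S_2,\dots$. Put $\sigma_j=1+|S_0|+\dots+|S_j|$.

For $j\ge1$, choose $H_j\subseteq H$ such that the cores of $S_0,\dots,S_{j-1}$ are constant on $H_j$ and $|H|/|H_j|\le|Q|^{m\sigma_{j-1}}$. Let $S_j$ consist of the remaining cells that lack $2^{m\sigma_{j-1}}$ successive periods in $H_j$. If there is no such cell, let $S_j$ be any single remaining cell. Stop when no cell remains. Lemma 7 gives
$$|S_j|\le C\sigma_{j-1},\qquad\text{hence}\qquad\sigma_j\le(C+1)^j\sigma_0.\tag{2}$$

The next lemma provides many swaps in one stage at the price of few changes in the previous stage.

**Lemma 10.** Let $j\ge2$, $x\in S_j$ and $\pi\in E_x$. There is a basic gadget for an ordering of $\pi$ whose packets can be assigned, in strictly increasing order, to live cells and to single agents outside the live cells, in such a way that:

1. the packet of the shuttle is assigned to $x$;
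2. a packet assigned to a single agent consists of one unchanged agent, in the state that this agent has in $u$;
3. a packet assigned to a live cell $z$ starts as a word over $A_z$, ends as an $E_z$-equivalent word, and is unchanged unless $z\in S_{j-1}$.

*Proof.* Take the run from time $\min H_{j-1}$ to time $\max H_{j-1}$, and put $N=gm|S_{j-1}|$. By (1) and (2), every cell of a stage $\ge j$ has at least $2\kappa m+2N$ successive periods in $H_{j-1}$. Replace the cores of all these cells by stand-ins, with a shuttle making $N$ excursions in the stand-in of $x$.

Let each live cell, so modified, be a packet, and let each other agent be a packet by itself. Only cores of $S_{j-1}$ contain changed agents, so this is a gadget. It has the three properties, and they pass to any basic gadget whose signature is below its own. ∎

**Lemma 11.** There is a nondecreasing function $\varphi$, independent of $n$ and $\Lambda$, with the following property. For every $F$ there is a set $T$ of at most $\varphi(|F|)$ live cells such that, for every choice of gaps, $u$ reaches in $O(n)$ steps a ready configuration that agrees with $v$ outside $T$.

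*Proof.* Put $c=\kappa m+(J+1)\kappa^2mf$. Let $j_1\ge2$ be the least integer with $2^{j_1}>2c\sigma_0(2C+2)^2$. Let $T$ be the union of the stages before $j_1$. The bound on $|T|$ follows from (2).

Divide each margin into $J+1$ *compartments* of $f$ pieces. The outermost compartment is *reserved*. In its original state, a compartment of $x$ contains every word of length at most $f$ over $A_x$ as a subword.

A *job* in $x$ is a core or a compartment, together with a sequence of at most $\kappa m$ $E_x$-swaps to be performed on it. The job *waits for* the pair of its next swap, and disappears when the sequence is exhausted. Initially, each live cell outside $T$ has one job, which turns its core in $u$ into its core in $v$.

*Firing.* To *fire* $(x,\pi)$, where $x\in S_j$, $j\ge2$ and some job of $x$ waits for $\pi$, we replay the gadget of Lemma 10.

- Packets assigned to single agents are played by these agents.
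- The parts of the shuttle's packet before and after the shuttle go into the two reserved compartments of $x$.
- Any other unchanged packet goes into a reserved compartment of its cell.
- A changed packet goes into an unreserved compartment without a job, in the margin of its cell that faces the gap.

The shuttle can be played anywhere between the reserved compartments of $x$. If the gadget has $N$ excursions, we use them to perform the next swap of $N$ jobs waiting for $\pi$, or of all such jobs if there are fewer. The last agent to hold the shuttle plays any unused excursions.

Each changed packet creates a job that restores its compartment. By Lemma 4 and Definition 3, these new jobs contain at most $\kappa N/g=N/(2C+2)$ swaps in total. They lie in $S_{j-1}$, with at most one in each cell. Compartments without a job, including the reserved ones, are always in their original states between firings.

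*The order of firings.* Call $(x,\pi)$ *saturated* if at least $f$ jobs of $x$ wait for $\pi$. Repeat the following.

- If some pair of stage at least 2 is saturated, fire one of least stage.
- Otherwise, if some job remains in a stage $\ge j_1$, fire an awaited pair in the greatest stage that has a job.
- Otherwise, stop.

When a cell of stage at least 2 receives a job, none of its pairs is saturated. It then has fewer than $J$ jobs, so a compartment is available. A compartment is also available in $S_1$ as long as that stage has no job. We now show that it never gets one.

*Counting swaps.* Consider any finite part of the process. Let $W_j$ be the total number of swaps in the compartment jobs created in stage $j$. For the last stage, $W_j=0$.

A saturated firing uses all its excursions. So it creates at most $1/(2C+2)$ swaps for each swap it performs. When a cell first fires an unsaturated pair, no later stage has a job, so the cell never receives another one. It therefore makes at most $(J+1)\kappa m$ unsaturated firings, each creating at most $\kappa f$ swaps. Initial jobs and unsaturated firings occur only in stages $\ge j_1$. Hence, for $j\ge2$,
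$$W_{j-1}\le\frac{W_j}{2C+2}+\begin{cases}c|S_j|&\text{if }j\ge j_1,\\0&\text{otherwise.}\end{cases}$$
Together with (2), this gives
$$W_1\le\sum_{j\ge j_1}c\sigma_0(C+1)^j(2C+2)^{2-j}=2c\sigma_0(2C+2)^2\,2^{-j_1}<1 .$$
Thus no job is ever created in $S_1$.

The recurrence also gives $\sum_jW_j\le2cn$. Each firing performs at least one swap and takes at most $f$ steps, so the process stops after $O(n)$ steps.

At the end there is no job outside $T$, so the configuration agrees with $v$ there. Inside $T$, the cores are as in $u$, the cells of $F$ are unchanged, and the remaining jobs lie in margins that face the gaps. The configuration is ready. ∎

### 5.3 Removing the extra agents

**Theorem 2.** For every protocol and every $\varepsilon>0$, the following holds for all large $n$. If one configuration of length $n$ is reachable from another, then it is reachable in fewer than $2^{\varepsilon n}$ steps.

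*Proof.* Suppose not, and consider a long shortest run as in Section 4. Put
$$\psi(i)=(\varphi(i)+1)\big(\chi(m\varphi(i))+1\big).$$
Start with $F=F_0$. At most $2|F_0|$ stretches lie in segments that meet $F_0$. As long as one of them has fewer than $\psi(|F|)$ cells, add its cells to $F$. This happens at most $2|F_0|$ times, so the final size of $F$ has a bound $\Phi(m)$ independent of $n$ and $\Lambda$.

We may therefore define $\Lambda(m)=2\psi(\Phi(m))$. By Lemma 6, the stretches of the other segments have at least $\psi(\Phi(m))$ cells. So every stretch now has at least $\psi(|F|)$ cells.

Take $T$ from Lemma 11 and put $d=m\varphi(|F|)$. Every stretch contains more than $\chi(d)$ consecutive cells outside $T$. Call the interval spanned by these cells its *reservoir*, and place the gap inside it.

By Lemma 11, $u$ reaches in $O(n)$ steps a ready configuration $w$ that agrees with $v$ outside $T$. By Lemma 9, $w^+\to^*v^+$. These two words differ in at most $d$ positions, none of which lies in a reservoir or in an inserted word. By Lemma 5, there is a run on at most $\chi(d)$ of their agents that makes all the required changes.

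Among these agents, those of one reservoir and its inserted word spell a word of length at most $\chi(d)$ over the letters of the segment, and they end unchanged. Each live cell of the reservoir contains all these letters. Their roles can therefore be given, in order, to actual agents of the reservoir. Hence $w$ reaches $v$ by a run that involves at most $\chi(d)$ agents, and so in at most $|Q|^{\chi(d)}$ steps.

There are finitely many scales, so $u$ reaches $v$ in $O(n)$ steps, with a constant that depends only on the protocol and on $\varepsilon$. But $u$ and $v$ are at least $|H|-1\ge2^{\varepsilon n/4}-1$ steps apart on a shortest run. This is impossible for large $n$. ∎

**Corollary 2.** Every propagating scattered context grammar derives each of its words of length $n$ in $2^{o(n)}$ steps. Hence $\mathrm{PSC}\subseteq\mathrm{LBA}(2^{o(n)})$.

*Proof.* A derivation of a word of length $n$ has fewer than $n$ steps that increase the length. Between them it consists of runs, on at most $n$ agents, of the protocol formed by the length-preserving rules. Shorten these runs by Theorem 2. A machine can guess the resulting derivation in linear space, with polynomial work per step. ∎

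Theorem 1 and Corollary 2 give the result that concludes this section.

**Corollary 3.** If (H) holds, then $\mathrm{PSC}\subsetneq\mathrm{CS}$. Conversely, if $\mathrm{PSC}\subsetneq\mathrm{CS}$, then some context-sensitive language lies outside $\mathrm{LBA}(2^{O(n/\log^{(r)}n)})$ for every $r$.

## 6 Conclusion

Rules that see only the order of symbols can maintain a reliable tape for $2^{n/\log^{(r)}n}$ steps, but they cannot force a derivation to last $2^{\varepsilon n}$ steps. Up to this narrow gap, the question of Greibach and Hopcroft is the question of whether linear bounded automata need exponential time.

The exact exponent remains open. Our upper bound gives no explicit rate, because the sizes of the basic gadgets and the function $\chi$ come from Higman's lemma. An explicit rate with a matching clock would characterize PSC as a single time-space class. It would also be interesting to know whether PSC is closed under complement.
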